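\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\oP}{\overline{\Phi}}

\begin{document}
\title[Strong invariance principles for topological functionals]{Strong invariance principles for topological functionals of smooth Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

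\begin{abstract}
We couple topological functionals of a smooth stationary Gaussian field on $\R^d$, such as the component count or the Euler characteristic of an excursion set, with a white noise, simultaneously over all lattice boxes in a cube of side $R$. For integrable covariances the error is $o(\sqrt{R^d\log\log R})$ almost surely and $o(R^{d/2})$ in $L^p$. The hypotheses of McAuley's central limit theorem therefore already imply the law of the iterated logarithm and moment bounds of optimal order. Polynomial covariance decay gives a power saving. For a class of fields containing the Bargmann--Fock field the error is at most $R^{(d-1)/2+o(1)}$, and this exponent cannot be lowered in general. The results hold in every dimension $d\ge2$ and at every level, including the critical one.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $f$ be a smooth stationary Gaussian field on $\R^d$, and let $\Phi(D)$ count the components of $\{f\ge\ell\}$ or $\{f=\ell\}$ inside a box $D$. Whether two points belong to the same component can depend on the field arbitrarily far away, so $\Phi$ is neither local nor additive. Nevertheless, McAuley \cite{mca} proved that $\Phi$ satisfies a central limit theorem as soon as the covariance is integrable. The finer limit theorems in that work need considerably more, and invariance principles are mentioned there as a direction for future study.

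We prove that under the hypotheses of this central limit theorem the centred functional can be coupled with a white noise. The coupling is accurate enough to transfer the classical limit theorems, with their exact constants, from the noise to $\Phi$. When correlations decay rapidly, its error is essentially that caused by the boundary of the box.

\subsection{Related literature}
Write $\Lambda_R=[-R/2,R/2]^d$ and $\overline X=X-\E[X]$.

\underline{Central limit theorems:} The law of large numbers for the component count is due to Nazarov and Sodin \cite{ns}. A central limit theorem was obtained in \cite{bmm} for fast polynomial decay of correlations. Building on the covariance formulae of \cite{bmr,bmm2}, it was extended to integrable covariances and to a wider class of functionals in \cite[Theorem~2.3]{mca}.

\underline{Moments and the iterated logarithm:} For $C^\infty$ fields whose covariance decays with exponent $\beta>(n+1)d$, the $2n$-th centred moment of the Euler characteristic is $O(R^{nd})$ \cite[Theorem~2.4]{mca}. For non-local functionals the same theorem gives $R^{14n/5+\epsilon}$ in the plane. It gives $R^{nd+\epsilon}$ if arm probabilities decay exponentially and $\beta$ is large, and $R^\epsilon$ becomes an iterated logarithm for exponentially decaying covariances. The law of the iterated logarithm \cite[Theorem~2.6]{mca} is proved for the Euler characteristic only, assuming superpolynomial decay.

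\underline{Rates of convergence:} A polynomial rate in the central limit theorem is given in \cite[Theorem~2.7]{mca}. It requires an arm decay hypothesis when the functional is non-local, and the best rate obtained is $R^{-d/(4d+2)}\log R$. Sharp Berry--Esseen bounds for functionals of the unbounded component at supercritical levels appear in \cite{clsx}.

\underline{Strong approximation:} For sums of independent variables the basic results are those of Strassen \cite{str} and Koml\'os, Major and Tusn\'ady \cite{kmt}. For independent variables on $\Z^d$ summed over Vapnik--Chervonenkis classes of sets, Rio \cite{rio} obtained errors of order $R^{(d-1)/2}$ up to logarithms, under moment conditions. Strong invariance principles for associated and similar discrete fields can be found in \cite{bal,bs}. All of these concern exactly additive quantities.

\section{Main results}
Let $K(x)=\E[f(0)f(x)]$. The following is assumed throughout.

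\begin{assumption}[\textbf{Int}]
The field $f:\R^d\to\R$, $d\ge2$, is stationary, centred and Gaussian with unit variance. It is almost surely $C^{k+1}$ for some integer $k\ge3$, and $x\mapsto\sup_{|y-x|\le1}|K(y)|$ is integrable.
\end{assumption}

For $k=3$ this is the hypothesis of \cite[Theorem~2.3]{mca}. (The other conditions listed there follow, because $f$ has a continuous spectral density.)

Fix any $\ell\in\R$. As in \cite{mca}, $\Phi(D)=\Phi(D,f)$ denotes either the Euler characteristic of $\{f\ge\ell\}\cap D$, or a \emph{bounded excursion/level-set functional} $\sum_\Gamma\varphi(\Gamma)$. Here $\Gamma$ runs over the components of $\{f\ge\ell\}$, or over those of $\{f=\ell\}$, which lie in the interior of $D$, and $\varphi$ is bounded and invariant under ambient isotopies. We put $\sigma^2=\lim_{R\to\infty}R^{-d}\Var[\Phi(\Lambda_R)]$, which may be zero.

A \emph{cell} is a cube $x+[0,\frac12]^d$ with $x\in\frac12\Z^d$. A \emph{box} is a product of compact intervals which is a union of cells, and $\B_R$ is the set of boxes in $\Lambda_R$. In particular $\Lambda_n$ is a box for $n\in\N$. Given a standard white noise $W$ on $\R^d$, defined on the same space as $f$, set
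\[
\Err_R=\max_{D\in\B_R}\big|\oP(D)-\sigma W(D)\big|.
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\P)$ and $\|\cdot\|$ for that of $L^2(\R^d)$.

\subsection{Qualitative invariance principle}

\begin{theorem}\label{t:qual}
Under \textup{(Int)}, there is a coupling of $f$ and $W$ such that, as $R\to\infty$,
\[
\Err_R=o\big(\sqrt{R^d\log\log R}\big)\quad\text{a.s.},\qquad\text{and}\qquad\|\Err_R\|_p=o(R^{d/2})\quad\text{for }2\le p<k.
\]
\end{theorem}

\begin{corollary}\label{c:qual}
Assume \textup{(Int)}, and let $Z\sim\mathcal N(0,1)$ and $n\in\N$.
\begin{enumerate}
\item \textup{(Moments)} For $2\le p<k$ we have $\E|\oP(\Lambda_R)|^p\le CR^{pd/2}$ for all $R\ge1$, and $n^{-pd/2}\E|\oP(\Lambda_n)|^p\to\sigma^p\E|Z|^p$.
\item \textup{(Law of the iterated logarithm)} Almost surely,
\[
\limsup_{n\to\infty}\frac{\oP(\Lambda_n)}{\sqrt{2n^d\log\log n}}=\sigma,\qquad
\liminf_{n\to\infty}\frac{\oP(\Lambda_n)}{\sqrt{2n^d\log\log n}}=-\sigma .
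\]
\end{enumerate}
\end{corollary}

Part (1) contains all four cases of \cite[Theorem~2.4]{mca}, with the optimal order in each. Part (2) extends \cite[Theorem~2.6]{mca} to non-local functionals, $C^4$ fields and integrable covariances.

\subsection{Quantitative invariance principles}
For rates we use one of two stronger conditions.

\begin{assumption}[\textbf{Pol}]
$|K(x)|=O(|x|^{-\beta})$ for some $\beta>d$.
\end{assumption}
\begin{assumption}[\textbf{Rapid}]
$K=q*q$ for a real, even Schwartz function $q$.
\end{assumption}

The Bargmann--Fock field, with $K(x)=e^{-|x|^2/2}$, satisfies (Rapid).

\begin{theorem}\label{t:quant}
The coupling in Theorem~\ref{t:qual} can be chosen to have the following properties.
\begin{enumerate}
\item Under \textup{(Pol)}, there is $\eta>0$ such that $\Err_R=O(R^{d/2-\eta})$ almost surely and in $L^2$.
\item Under \textup{(Rapid)}, for every $\epsilon>0$ we have $\Err_R=O(R^{(d-1)/2+\epsilon})$ almost surely and in every $L^p$, $p<\infty$.
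\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:quant}
Assume \textup{(Pol)} and $\sigma>0$. The Kolmogorov distance between $n^{-d/2}\oP(\Lambda_n)$ and $\sigma Z$ is $O(n^{-\eta'})$ for some $\eta'>0$, and under \textup{(Rapid)} for every $\eta'<1/2$. Moreover, almost surely
\[
\liminf_{n\to\infty}\sqrt{n^{-d}\log\log n}\;\max_{m\le n}|\oP(\Lambda_m)|=\sigma\pi/\sqrt8 .
\]
\end{corollary}

So the arm decay hypotheses in \cite[Theorem~2.7]{mca} are not needed for a polynomial rate. The exponent in Theorem~\ref{t:quant}(2) is the best possible:

\begin{proposition}\label{p:lower}
Let $f$ be the Bargmann--Fock field and $\Phi$ the Euler characteristic. For all but at most $d-1$ levels $\ell$ there is $c>0$ such that every coupling satisfies $\|\Err_n\|_2\ge cn^{(d-1)/2}$ for large $n$.
\end{proposition}

\subsection{Method of proof}\hfill

\underline{Martingale representation:} We view $f$ as the endpoint of a Brownian motion of fields, and write $\oP(D)$ as a stochastic integral against a space-time white noise. The integrand is non-local, but it is controlled by conditional intensities of critical points, which are local. This gives the moment bounds at once.

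\underline{Additivity:} We show that the integrand for a box is close to the restriction of the integrand for any larger box. Qualitatively this follows from the ergodic theorem. For a rate, we replace arm estimates by a cancellation: the noise revealed while exploring a component is a martingale, so it is of the order of the square root of the volume explored. This idea comes from the proof of uniqueness of the infinite cluster by Aizenman, Kesten and Newman \cite{akn}; see also \cite{ggr,cerf}.

\underline{Coupling:} We modify the integrands so that their inner products become deterministic, which makes the integrals exactly Gaussian. Martingale couplings of this type are used in \cite{emz}. We carry out the modification in the Haar basis, in the spirit of the dyadic schemes of \cite{kmt,rio}. Under (Int) alone a union bound over boxes is too costly, and we use the Maurey--Pisier inequality \cite{pis} instead.

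\subsection{Discussion}
We do not determine the best $\eta$ in terms of $\beta$, nor the correct replacement for the factor $R^\epsilon$. The lower bound is proved for the Euler characteristic only. Corollary~\ref{c:quant} does not reach the Berry--Esseen rate $n^{-d/2}$ asked about in \cite{mca}, which concerns a single box.

\section{Martingale representation}
Constants $c,C>0$ may depend on $f$, $\ell$, $\Phi$ and on exponents such as $p,\epsilon,N$. They never depend on scales or times.

\subsection{Topological preliminaries}
Let $D$ be a product of $d$ compact intervals, stratified by its open faces $F$ of dimensions $0,\dots,d$. A \emph{stratified critical point} of $g$ is a critical point of some $g|_F$; vertices always count. We call $g$ \emph{regular} on $D$ if it has no such point at level $\ell$. We call it \emph{pivotal at $x$} if $x$ is the only such point, is non-degenerate, and the partial derivatives of $g$ normal to its face do not vanish at $x$. For a cell $B$, let $N_B(g)$ be the number of stratified critical points of $g$ in $B$.

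We use three standard facts of stratified Morse theory (see \cite{gm}, \cite[Section~5]{bmr} and \cite[Section~3]{mca}).
\begin{enumerate}
\item[(T1)] $\Phi(D,\cdot)$ is constant along paths of regular functions. If all convex combinations of $g$ and $g'$ are regular on every cell of a box, then an isotopy of that box preserving each cell carries the excursion and level sets of $g$ to those of $g'$.
\item[(T2)] In a $C^2$-neighbourhood of a function $g$ which is pivotal at $x$, the critical point persists. There $\Phi(D,\cdot)$ takes one value when the critical value exceeds $\ell$, and one value when it is below $\ell$. The first minus the second is denoted $d_x\Phi(D,g)$, and $|d_x\Phi|\le C$.
\item[(T3)] If $g$ is regular on a cell $B$, then each of $\{g\ge\ell\}\cap B$ and $\{g=\ell\}\cap B$ has at most $N_B(g)$ components. For a box $D$, almost surely $|\Phi(D)|\le C\sum_{B\subset D}N_B(f)$.
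\end{enumerate}
(For level sets in (T3), note that each component separates $B$ and each complementary region contains a local extremum.)

\begin{lemma}\label{l:boxes}
Let $x$ be interior to a cell, and let $g$ be pivotal at $x$ on every box containing $x$. There are unique numbers $c(x,g,E)$, indexed by boxes $E\ni x$, such that
\[
d_x\Phi(D,g)=\sum_{E\subset D}c(x,g,E)\quad\text{for all boxes }D\ni x,\qquad\text{and}\qquad\sum_E|c(x,g,E)|\le C.
\]
\end{lemma}
\begin{proof}
Uniqueness follows by induction on $D$. For the Euler characteristic, $d_x\Phi$ is the sign of $\det(-\nabla^2g(x))$, so only the cell of $x$ contributes. Otherwise, perturb $g$ upwards and downwards in a small Morse neighbourhood of $x$. For each perturbation, at most two components meet this neighbourhood, and the remaining components are unaffected. So $d_x\Phi(D,g)$ is a sum of at most four terms $\pm\varphi(\Gamma)\ind\{\Gamma\subset\operatorname{int}D\}$, where the bounded sets $\Gamma$ do not depend on $D$. Assign each term to the smallest box whose interior contains $\Gamma$.
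\end{proof}

By uniqueness, $c$ is measurable and covariant under shifts in $\frac12\Z^d$.

Since $f$ has a spectral density, its jets at finitely many distinct points are jointly non-degenerate. We may thus use Bulinskaya's lemma and the weighted Kac--Rice formula \cite[Chapter~6]{aw}; the latter extends to bounded measurable weights by a monotone class argument. By \cite[Theorem~1.2]{gs}, the number of critical points in a compact set of a $C^{k+1}$ Gaussian field with non-degenerate $k$-jets has a finite $k$-th moment. Applied to each face, this gives
\begin{equation}\label{e:crit}
\|N_B(f)\|_k<\infty .
\end{equation}

\subsection{A derivative formula}
Let $\widetilde f$ be an independent copy of $f$. For $t\in(0,1]$ and $g\in C^4$, put $X=g+\sqrt t\widetilde f$ and $U^D_t(g)=\E[\Phi(D,X)]$. For $x$ in a face $F$, define the \emph{pivotal measure}
\[
\pi^F_{t,g,x}(H)=\E\big[|\det\nabla_F^2X(x)|\,H(X)\;\big|\;X(x)=\ell,\ \nabla_FX(x)=0\big]\,\phi,
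\]
where $\phi$ is the density of $(X(x),\nabla_FX(x))$ at $(\ell,0)$ and an empty determinant equals $1$. By Bulinskaya's lemma the conditioned field is almost surely pivotal at $x$. Let $j_xg$ be the $2$-jet of $g|_F$ at $x$, and $\phi_t$ the density of $\sqrt t\,j_x\widetilde f$. Then
\begin{equation}\label{e:mass}
\pi^F_{t,g,x}(1)=\int|\det A|\,\phi_t\big((\ell,0,A)-j_xg\big)\,dA\le Ct^{-(d+1)/2}(1+|\nabla^2g(x)|)^d .
\end{equation}
In the same way, the Kac--Rice formula gives
\begin{equation}\label{e:count}
\E[N_B(X)]\le Ct^{-d/2}(1+\|g\|_{C^2(B)})^d.
\end{equation}
Let $\nu^D_{t,g}$ be the signed measure with density $x\mapsto\pi^F_{t,g,x}(d_x\Phi(D,\cdot))$ on each face $F$ of $D$. The next lemma is a Russo-type formula, a one-point analogue of the covariance formula of \cite{bmr}.

\begin{lemma}\label{l:russo}
The map $U_t^D$ is continuously differentiable on $C^4(D)$, and its derivative at $g$ is $h\mapsto\int h\,d\nu^D_{t,g}$.
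\end{lemma}
\begin{proof}
Put $X_u=X+uh$. For each face $F$ consider the map
\[
F\times[0,1]\ni(x,u)\longmapsto(X_u(x)-\ell,\nabla_FX_u(x)).
\]
At a zero, its Jacobian is $\pm h(x)\det\nabla^2_FX_u(x)$. Almost surely the zeros are finite in number and have non-zero Jacobian \cite[Theorem~6.2 and Proposition~6.5]{aw}. Bulinskaya's lemma excludes zeros with $u\in\{0,1\}$, zeros at which a normal derivative vanishes, and pairs of zeros with the same $u$, since each case has more non-degenerate equations than variables.

So at each zero $X_u$ is pivotal at $x$, and the critical value crosses $\ell$ with velocity $h(x)$. By (T1) and (T2), $\Phi(D,X_1)-\Phi(D,X_0)$ is the sum of $\operatorname{sgn}(h(x))\,d_x\Phi(D,X_u)$ over the zeros. The Kac--Rice formula yields
\[
U_t^D(g+h)-U_t^D(g)=\int_0^1\int h\,d\nu^D_{t,g+uh}\,du .
\]
By Gaussian regression, the conditioned field in $\pi^F_{t,g,x}$ is a fixed random function plus a deterministic function depending continuously on $g$. Hence (T2), \eqref{e:mass} and dominated convergence show that $g\mapsto\nu^D_{t,g}$ is continuous in total variation.
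\end{proof}

\subsection{The stochastic integral}
Write $K=q*q$. We take the Schwartz kernel under (Rapid), and $\hat q=\hat K^{1/2}$ otherwise. In both cases $q\in L^2$ is even, and $\hat q$ is continuous and vanishes at infinity. If $|\nu|\le\sum_Bm_B$, where $m_B$ is a measure on the cell $B$, then (Int) and Schur's test give
\begin{equation}\label{e:schur}
\|q*\nu\|^2=\iint K(x-y)\,\nu(dx)\nu(dy)\le C\sum_Bm_B(B)^2 .
\end{equation}

Let $\xi$ be a white noise on $[0,1]\times\R^d$ with time filtration $(\F_s)$. We realise $f$ as $f_1$, where
\[
f_s(x)=\int_0^s\int q(x-y)\,\xi(du,dy).
\]
\emph{From now on $t=1-s$.} Set $\nu^D_s=\nu^D_{t,f_s}$ and $G^D_s=q*\nu_s^D$.

\begin{proposition}\label{p:rep}
Almost surely, $\oP(D)=\int_0^1\int G^D_s(y)\,\xi(ds,dy)$.
\end{proposition}
\begin{proof}
For $s<1$ we have $\E[\Phi(D)|\F_s]=U^D_t(f_s)$. By Lemma~\ref{l:russo} and \eqref{e:mass}, this variable has the square-integrable Malliavin derivative $(u,y)\mapsto\ind_{u\le s}G^D_s(y)$. Differentiating the identity $U^D_{1-u}(g)=\E[U^D_{1-s}(g+\sqrt{s-u}\,\widetilde f)]$ gives $\E[G^D_s|\F_u]=G^D_u$. The Clark--Ocone formula \cite[Proposition~1.3.14]{nua} now proves the claim up to time $s$. Let $s\to1$.
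\end{proof}

For a cell $B$ define
\[
P_s(B)=\sum_{F\text{ face of }B}\int_F\pi^F_{t,f_s,x}(1)\,dx,\qquad S_s=\sup_{R\ge1}R^{-d}\sum_{B\subset\Lambda_R}P_s(B)^2 .
\]
By (T2) and \eqref{e:schur},
\begin{equation}\label{e:trivial}
\|G^D_s\|^2\le C\sum_{B\subset D}P_s(B)^2\le CS_sR^d\qquad\text{for }D\in\B_R.
\end{equation}
The next lemma shows that this bound is integrable in time.

\begin{lemma}\label{l:local}
For $2<p<k$ there is $\kappa>0$ such that $\|P_s(B)\|_p+\|S_s^{1/2}\|_p\le Ct^{-1/2+\kappa}$.
\end{lemma}
\begin{proof}
The Gaussian densities satisfy $\phi_t(v)\le C\phi_{4t}(v+w)$ whenever $|w|\le\sqrt t$. Insert this in \eqref{e:mass} with $w=(u,0,0)$, and average over $|u|\le\sqrt t$. By the Kac--Rice formula,
\[
P_s(B)\le Ct^{-1/2}\,\E[N'|\F_s],
\]
where $N'$ counts the stratified critical points of $f_s+2\sqrt t\widetilde f$ in $B$ with values in $[\ell-\sqrt t,\ell+\sqrt t]$. This field has the law of $\sqrt{1+3t}\,f$. So $\E[N']\le C\sqrt t$, and $\|N'\|_k\le C$ by \eqref{e:crit}. H\"older's inequality gives $\|N'\|_p\le Ct^\kappa$. The bound on $S_s$ follows from the maximal ergodic theorem in $L^{p/2}$.
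\end{proof}

For real $R\ge1$, each face of $\Lambda_R$ meets a cell within a translate of a closed face of that cell. By stationarity, Lemma~\ref{l:local} therefore bounds the mass of $|\nu_s^{\Lambda_R}|$ in each cell. The Burkholder--Davis--Gundy (BDG) inequality, \eqref{e:schur} and Minkowski's inequality give
\begin{equation}\label{e:moments}
\|\oP(\Lambda_R)\|_p^2\le CR^d\int_0^1t^{-1+2\kappa}\,dt\le CR^d,\qquad 2<p<k.
\end{equation}

Finally, set $a_s(x,E)=\pi_{t,f_s,x}(c(x,\cdot,E))$ for $x\in E$, using the $d$-dimensional face, and $a_s(x,E)=0$ otherwise. By Lemma~\ref{l:boxes}, the density of $\nu^D_s$ in the interior of a box $D$ is
\[
a^D_s(x)=\sum_{E\subset D}a_s(x,E).
\]
Let $a_s^\infty(x)$ be the sum over all boxes $E$, and let
\[
P^L_s(B)=\int_B\sum_{\operatorname{diam}E>L}|a_s(x,E)|\,dx .
\]
Then $P_s^L(B)\le CP_s(B)$, and $P^L_s(B)\to0$ in $L^2$ as $L\to\infty$ by dominated convergence.

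\section{Additivity and stabilisation}
For boxes $D\subset D'$, and a constant $\gamma_s$ to be chosen next, define
\[
\Add_s(D,D')=\|G^D_s-\ind_DG^{D'}_s\|,\qquad\Fl_s(D)=\big|\|G^D_s\|-\gamma_s|D|^{1/2}\big| .
\]
A \emph{dyadic cube} is a set $r(z+[0,1]^d)$ with $z\in\Z^d$ and $r\in\{\frac12,1,2,4,\dots\}$. For such $r\le R$ let
\[
\Theta_s(r,R)=\max_{\substack{D\subset D'\subset\Lambda_R\\\text{sides of }D\text{ at most }r}}\Add_s(D,D')+\max_{\substack{J\subset\Lambda_R\text{ dyadic}\\\text{of side }r}}\Fl_s(J),
\]
where an empty maximum is zero.

\subsection{Qualitative bounds}

\begin{proposition}\label{p:qual}
For each $s<1$ there is $\gamma_s\ge0$ such that $\max_r\Theta_s(r,R)=o(R^{d/2})$ almost surely. Moreover $\gamma_s^2=\lim_nn^{-d}\E\|G_s^{\Lambda_n}\|^2$ and $\int_0^1\gamma_s^2\,ds=\sigma^2$.
\end{proposition}
\begin{proof}
Let $Y(B)\ge0$ be integrable functions of $\xi$ which are covariant under lattice shifts. Then
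\begin{equation}\label{e:ergodic}
\max_{D\in\B_R}\Big|\sum_{B\subset D}\big(Y(B)-\E[Y(B)]\big)\Big|=o(R^d)\quad\text{a.s.}
\end{equation}
Indeed, the ergodic theorem applies to dilates of a rectangle with a corner at the origin. Inclusion--exclusion extends it to dilates of all rational rectangles, and monotonicity gives the uniformity. In particular, the cells within a fixed distance of $\partial D$ contribute $o(R^d)$, uniformly in $D$.

On a cell $B\subset D$ at distance more than $L$ from $\partial D$, the measure $\nu^D_s-a_s^\infty\,dx$ has total variation at most $P_s^L(B)$. On the other cells we use the bound $CP_s(B)$. Apply \eqref{e:schur} and \eqref{e:ergodic}, and then let $L\to\infty$. This gives
\[
\max_{D\in\B_R}\|G^D_s-q*(\ind_Da^\infty_s)\|=o(R^{d/2}).
\]

Given $\epsilon>0$, choose a real $\psi\in C_c^\infty$ with $\sup|\hat q-\hat\psi|\le\epsilon$. By \eqref{e:mass}, $a_s^\infty$ has bounded second moments. The functions $\psi*(\ind_Da_s^\infty)$ and $\ind_D(\psi*a_s^\infty)$ agree outside a bounded neighbourhood of $\partial D$. Plancherel's theorem and \eqref{e:ergodic} thus give
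\[
\limsup_{R\to\infty}R^{-d/2}\max_{D\in\B_R}\|G^D_s-\ind_D(\psi*a^\infty_s)\|\le C_s\epsilon ,
\]
with $C_s$ deterministic. They also give $\|\ind_D(\psi*a_s^\infty)\|^2=\gamma_{s,\psi}^2|D|+o(R^d)$ uniformly in $D$, for a constant $\gamma_{s,\psi}\ge0$. Taking $D=\Lambda_n$ shows that $\gamma_{s,\psi}$ converges as $\epsilon\to0$. Calling the limit $\gamma_s$, we obtain the first claim. The others follow from \eqref{e:trivial}, Lemma~\ref{l:local}, dominated convergence and the It\^o isometry.
\end{proof}

\subsection{Quantitative bounds}

\begin{proposition}\label{p:quant}
The following hold for all $s<1$ and $r\le R$.
\begin{enumerate}
\item Under \textup{(Pol)}, $\|\Theta_s(r,R)\|_2\le Ct^{-C}R^{d/2}r^{-c}$.
\item Under \textup{(Rapid)}, $\|\Theta_s(r,R)\|_p\le Ct^{-1/2}r^{(d-1)/2}R^\epsilon$ for all $p<\infty$ and $\epsilon>0$.
\end{enumerate}
\end{proposition}

We begin with a standard stability estimate (compare \cite{ns,bmm}).

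\begin{lemma}\label{l:stable}
Let $X$ have the law of $f$. Let $X'$ be a $C^2$ random function with $\E\|X-X'\|_{C^1(B)}\le\delta\le1$ for each cell $B$ of a box $D$. With probability at least $1-C|D|\delta^{1/4}$, all convex combinations of $X$ and $X'$ are regular on every cell of $D$.
\end{lemma}
\begin{proof}
Put $u=\delta^{1/2}$ and $A=u^{-1/(2d+2)}$. Outside an event of probability $Cu$, we have $\|X-X'\|_{C^1(B)}\le u$ and $\|X\|_{C^2(B)}\le A$. If regularity then fails on a $j$-dimensional face $F$ of $B$, some point of a fixed $u$-net of $F$ has $|(X-\ell,\nabla_FX)|\le CAu$. This has probability at most $Cu^{-j}(Au)^{j+1}\le Cu^{1/2}$.
\end{proof}

For each $\lambda\ge1$ we need a real, even Schwartz function $\psi$ such that, uniformly in $\lambda$,
\begin{equation}\label{e:psi}
\begin{gathered}
|\hat\psi|\le|\hat q|,\qquad|\hat q-\hat\psi|\le\min\{|\hat q|,C\lambda^{-c}\},\\
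|\partial^\alpha\psi(x)|\le C_N|x|^{-N}\qquad\text{for }|x|\ge\lambda/2,\ |\alpha|\le4,\ N\in\N .
\end{gathered}
\end{equation}
Under (Rapid) take $\psi=q$. Under (Pol), $\hat q$ is H\"older continuous, so it varies by at most $\delta=C\lambda^{-c}$ over distances $\lambda^{-1/2}$. Let $\hat\psi$ be the convolution of $(\hat q-\delta)_+$ with an even mollifier at scale $\lambda^{-1/2}$. Then $0\le\hat\psi\le\hat q\le\hat\psi+2\delta$. Since $(\hat q-\delta)_+\le\hat K/\delta$ and $\hat K$ has a finite fourth moment, we have $|\partial^\alpha\psi(x)|\le C_N\delta^{-1}(1+\lambda^{-1/2}|x|)^{-N}$. This proves \eqref{e:psi}. Also $\|q-\psi\|^2\le C\int\min\{\delta^2,\hat K\}\le C\delta^c$, and hence
\begin{equation}\label{e:qtail}
\int_{|y|>\lambda}q(y)^2\,dy\le C\lambda^{-c}.
\end{equation}

The next lemma is the key estimate.

\begin{lemma}\label{l:explore}
Fix $\epsilon\in(0,1)$, and let $\psi$ satisfy \eqref{e:psi} with $\lambda=R^\epsilon$. There is a random variable $Y=Y_{s,R}$ such that
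\[
\|\psi*\nu^D_s-\ind_D(\psi*\nu_s^{D'})\|\le Ct^{-1/2}\lambda^dr^{(d-1)/2}\,Y
\]
for all $D\subset D'$ in $\B_R$ for which the sides of $D$ are at most $r$. Under \textup{(Pol)}, $\|Y\|_2\le Ct^{-d/2}R^\epsilon$. Under \textup{(Rapid)}, $\|Y\|_p\le CR^\epsilon$ for every $p<\infty$.
\end{lemma}
\begin{proof}
Write $\E_s=\E[\,\cdot\,|\F_s]$. Let $P^*=\max_BP_s(B)$ and $N^*=\max_B\E_s[N_B(f)]$, with maxima over $B\subset\Lambda_R$. Let $D^-$ be the set of points of $D$ at distance more than $\lambda$ from $\partial D$. The norm in question is at most
\begin{equation}\label{e:three}
\|\ind_{D^-}\psi*(\nu_s^{D'}-\nu_s^D)\|+\|\ind_{\R^d\setminus D^-}\psi*\nu_s^D\|+\|\ind_{D\setminus D^-}\psi*\nu_s^{D'}\|.
\end{equation}
In the last two terms, the parts of the measures at distance more than $2\lambda$ from $\partial D$ contribute $O(P^*)$, by \eqref{e:psi}. The remaining parts lie in $Cr^{d-1}\lambda^d$ cells, and contribute at most $Cr^{(d-1)/2}\lambda^{d/2}P^*$ by \eqref{e:schur}. For the Euler characteristic, $\nu_s^{D'}=\nu_s^D$ in the interior of $D$, so the first term is $O(P^*)$. It remains to bound the first term for excursion/level-set functionals.

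\underline{Integration by parts:} Since $|\hat\psi|\le|\hat q|$, we may write $\widetilde f=\psi*\zeta+f''$, where $\zeta$ is a white noise on $\R^d$ and $f''$ is an independent stationary Gaussian field. Put $X=f_s+\sqrt t\widetilde f$ and $\Psi=\Phi(D',X)-\Phi(D,X)$. Condition on $\F_s$, and let $h$ be supported in $D^-$ with $\|h\|=1$. Lemma~\ref{l:russo} and the Cameron--Martin formula give
\begin{equation}\label{e:ibp}
\sqrt t\,\big\langle\psi*(\nu_s^{D'}-\nu_s^D),h\big\rangle=\E_s[\Psi\,\zeta(h)].
\end{equation}

Define $X'$ like $X$, but with $\psi$ multiplied by a smooth cut-off which equals $1$ for $|x|\le\lambda/2$ and vanishes for $|x|\ge\lambda$. Let $\Omega$ be the event that the conclusion of Lemma~\ref{l:stable} holds on all cells of $\Lambda_R$, and that $N_B(X)\le R^{3d}$ for all these cells. By \eqref{e:psi} and Kolmogorov's theorem, $\E\|X-X'\|_{C^1(B)}$ decays faster than any power of $R$. By \eqref{e:crit}, therefore, $\P(\Omega^c)\le CR^{-8d}$. Under (Rapid), $\P(\Omega^c)$ decays faster than any power. By H\"older's inequality, the variable
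\[
Y_0=\E_s\Big[\Big(R^{4d}+\sum_{B\subset\Lambda_R}N_B(X)\Big)^2\ind_{\Omega^c}\Big]^{1/2}
\]
is bounded in $L^2$, and under (Rapid) in every $L^p$.

\underline{Exploration:} Let $A$ be $\{X'\ge\ell\}$ or $\{X'=\ell\}$, according to the type of $\Phi$. The \emph{pieces} of a cell $B$ are the components of $A\cap B$, numbered measurably in terms of $X'|_B$. A \emph{label} is a pair $z=(B,i)$ with $B\subset D'$ and $i\le R^{3d}$. Fix an order on the $O(R^{4d})$ labels.

Given $f_s$ and $f''$, to \emph{visit} a cell means to reveal $\zeta$ on its $\lambda$-neighbourhood, which determines $X'$ on the cell. For $z=(B,i)$, first visit $B$, and stop if it has no $i$-th piece. Otherwise, keep visiting new cells of $D'$ which are touched by the cluster of known pieces connected to that piece, until there are none. This finds the component $\Gamma_z$ of $A\cap D'$ containing the piece, and visits exactly the cells of $D'$ which meet $\Gamma_z$. Let $H_z$ be the set on which $\zeta$ has been revealed.

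Put $w_z=\varphi(\Gamma_z)$ if $\Gamma_z$ lies in the interior of $D'$ but not in that of $D$, and $z$ is the first label of a piece of $\Gamma_z$. Put $w_z=0$ otherwise. By (T1) and (T3), $\Psi=\sum_zw_z$ on $\Omega$. The exploration determines $w_z$, and conditionally on it the unrevealed noise is centred. Hence
\begin{equation}\label{e:stopped}
\E_s[\Psi\,\zeta(h)]=\E_s\Big[\sum_zw_z\,\zeta(h\ind_{H_z})\Big]+O(Y_0).
\end{equation}

\underline{Cancellation:} The variable $\zeta(h\ind_{H_z})$ is the final value of a martingale with conditionally Gaussian increments, whose conditional variances sum to $\|h\ind_{H_z}\|^2\le1$. So it has second moment at most $1$, and
\[
\P_s\big(|\zeta(h\ind_{H_z})|>u,\ \|h\ind_{H_z}\|^2\le v\big)\le2e^{-u^2/(2v)}.
\]
Take a union bound over labels and over dyadic $v\in[R^{-2d},1]$. Outside an event of conditional probability $CR^{-8d}$,
\begin{equation}\label{e:cancel}
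|\zeta(h\ind_{H_z})|\le\lambda\big(\|h\ind_{H_z}\|+R^{-d}\big)\qquad\text{for all }z.
\end{equation}
By Cauchy--Schwarz, the failure of \eqref{e:cancel} or of $\Omega$ contributes $O(1+Y_0)$ to \eqref{e:stopped}.

Suppose that both hold. If $\Gamma_z$ misses $D$ then $h\ind_{H_z}=0$. The non-zero terms in \eqref{e:stopped} thus come from distinct components meeting $\partial D$. There are at most $N_\partial$ of these, where $N_\partial$ is the sum of $N_B(X)$ over the cells of $D$ which meet $\partial D$. Summing over these terms only, (T3) also gives
\[
\sum_z\|h\ind_{H_z}\|^2\le\Sigma:=\sum_{B\subset\Lambda_R}N_B(X)\int_{\operatorname{dist}(y,B)\le\lambda}h(y)^2\,dy .
\]
The sum in \eqref{e:stopped} is therefore at most $C\lambda(\sqrt{N_\partial\Sigma}+R^{-d}N_\partial)$ in absolute value. Now $\E_s[N_\partial]\le Cr^{d-1}N^*$ and $\E_s[\Sigma]\le C\lambda^dN^*$, so
\[
|\E_s[\Psi\,\zeta(h)]|\le C\lambda^{1+d/2}r^{(d-1)/2}N^*+C(1+Y_0).
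\]
Taking the supremum over $h$ in \eqref{e:ibp} bounds the first term of \eqref{e:three}. The lemma follows with $Y=1+Y_0+N^*+\sqrt tP^*$. Its moments are bounded by \eqref{e:mass} and \eqref{e:count} under (Pol). Under (Rapid), use \eqref{e:crit} and Lemma~\ref{l:local} with arbitrarily large exponents, and a union bound over cells.
\end{proof}

To control $\Fl_s$ we also need approximate independence. For a dyadic cube $I$ write $x_I=\|G^I_s\|$.

\begin{lemma}\label{l:resample}
Let $I$ have side $\rho$, and obtain $x_I'$ from $x_I$ by resampling $\xi$ on a spatial region at distance at least $\lambda\ge1$ from $I$. Under \textup{(Pol)}, $\|x_I-x_I'\|_2\le Ct^{-1/2}\rho^{2d}\lambda^{-c}$. Under \textup{(Rapid)}, $\|x_I-x_I'\|_p\le Ct^{-1/2}\rho^{2d}\lambda^{-N}$ for all $p$ and $N$.
\end{lemma}
\begin{proof}
Let $f_s'$ be the resampled field. Both $X=f_s+\sqrt t\widetilde f$ and $X'=f_s'+\sqrt t\widetilde f$ have the law of $f$. Integrating by parts as in \eqref{e:ibp}, with $\psi=q$, we get for $p\ge2$
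\[
\|x_I-x_I'\|_p\le t^{-1/2}\|\Phi(I,X)-\Phi(I,X')\|_p .
\]
On $I$ the variance of $X-X'$ is at most $v=2\int_{|y|\ge\lambda}q^2$. Interpolation between $L^2(B)$ and $C^2(B)$ gives $\E\|X-X'\|_{C^1(B)}\le Cv^c$. By Lemma~\ref{l:stable}, the two values of $\Phi$ differ with probability at most $C\rho^dv^{c}$. Each has $L^k$ norm at most $C\rho^d$. Conclude by H\"older's inequality and either \eqref{e:qtail} or the rapid decay of $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:quant}]
If $I'$ runs over the $2^d$ children of a dyadic cube $I$, then
\begin{equation}\label{e:children}
\Big|x_I-\Big(\sum_{I'}x_{I'}^2\Big)^{1/2}\Big|\le\Add_s(I,I)+\sum_{I'}\Add_s(I',I).
\end{equation}
By stationarity we may bound this as though $I$, of side $\rho$, lay in $\Lambda_{2\rho}$. Put $\gamma(\rho)=\rho^{-d/2}\|x_I\|_2$, so that $\gamma(\rho)\to\gamma_s$ as $\rho\to\infty$. Below, $J$ is a dyadic cube of side $r$.

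\underline{Part (1):} Split $\nu_s^D$ into its interior and boundary parts. By \eqref{e:psi}, \eqref{e:mass} and \eqref{e:schur}, for $D\in\B_R$,
\[
\|(q-\psi)*\nu^D_s\|\le C\big(\lambda^{-c}R^{d/2}+R^{(d-1)/2}\big)\,t^{-C}(1+\|f_s\|_{C^2(\Lambda_R)})^d .
\]
Together with Lemma~\ref{l:explore} for $\epsilon=1/(4d+4)$, this gives
\begin{equation}\label{e:addpol}
\Big\|\max_{D\subset D'\subset\Lambda_R}\Add_s(D,D')\Big\|_2\le Ct^{-C}R^{d/2-c}.
\end{equation}

Let $y_\rho^2$ be the sum of $x_I^2$ over the dyadic $I\subset J$ of side $\rho$. By \eqref{e:children} and \eqref{e:addpol}, $\|y_\rho-y_{\rho/2}\|_2\le Ct^{-C}r^{d/2}\rho^{-c}$. Summing over scales, and then letting $r\to\infty$, we obtain
\[
\|x_J-y_\rho\|_2\le Ct^{-C}r^{d/2}\rho^{-c},\qquad|\gamma_s-\gamma(\rho)|\le Ct^{-C}\rho^{-c}.
\]
Take $\rho\le\sqrt r$. Define $\widetilde y$ like $y_\rho$, with each $x_I$ replaced by its conditional expectation given the noise within distance $\sqrt r$ of $I$. By Lemma~\ref{l:resample},
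\[
\|y_\rho-\widetilde y\|_2\le Ct^{-1/2}\rho^{2d}r^{d/2-c}.
\]
The summands of $\widetilde y^2$ have range of dependence $C\sqrt r$, and $L^2$ norm at most $Ct^{-C}\rho^d$ by \eqref{e:mass}. Hence
\[
\E\big[(\widetilde y-\|\widetilde y\|_2)^2\big]\le\Var[\widetilde y^2]^{1/2}\le Ct^{-C}r^{3d/4}.
\]
Since $\|y_\rho\|_2=\gamma(\rho)r^{d/2}$, choosing $\rho$ comparable to a small power of $r$ yields $\|\Fl_s(J)\|_2\le Ct^{-C}r^{d/2-c}$. There are at most $(R/r)^d$ cubes $J$ in $\Lambda_R$, and part (1) follows.

\underline{Part (2):} The bound on $\Add_s$ is Lemma~\ref{l:explore} with $\psi=q$. Let $p\ge2$, let $\epsilon$ be small, and set
\[
u_\rho=t^{-1/2}\rho^{(d-1)/2},\qquad v_\rho=\gamma_s\rho^{d/2}+u_\rho,\qquad m=1+\max_{\rho\le R}\|x_I\|_{2p}/v_\rho ,
\]
where $I$ has side $\rho$. The right side of \eqref{e:children} has $L^{2p}$ norm at most $C\rho^\epsilon u_\rho$. Summing over the scales above $r$ as before, $|\gamma_s-\gamma(r)|\le Ct^{-1/2}r^{-1/2+\epsilon}$. Thus
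\begin{equation}\label{e:mean}
\big|\E[x_J^2]-\gamma_s^2r^d\big|\le CR^{2\epsilon}u_rv_r .
\end{equation}

Put $z_I=x_I^2-\sum_{I'}x_{I'}^2$, with $z_I=x_I^2$ if $I$ is a cell. Then $x_J^2=\sum_{I\subset J}z_I$. By \eqref{e:children}, and Lemma~\ref{l:local} for cells, $\|z_I\|_p\le CR^\epsilon mu_\rho v_\rho$. Replace $z_I$ by its conditional expectation given the noise within distance $R^\epsilon$ of $I$. By Lemma~\ref{l:resample}, the error in $L^p$ is at most $CR^{-d}mu_\rho v_\rho$. The new variables with a given $\rho$ split into $CR^{d\epsilon}$ independent families. The Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{e:centred}
\|x_J^2-\E[x_J^2]\|_p\le CR^{C\epsilon}m\sum_{\rho\le r}(r/\rho)^{d/2}u_\rho v_\rho\le CR^{C\epsilon}mu_rv_r .
\end{equation}
Here we used $u_\rho v_\rho\le(\rho/r)^{d-1}u_rv_r$ and $d\ge2$. The constants in the exponents depend only on $d$.

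Since \eqref{e:mean} and \eqref{e:centred} hold for every $r\le R$, they imply $m^2\le CR^{C\epsilon}m$, so $m\le CR^{C\epsilon}$. Now use the inequality $|x-y|\le u+|x^2-y^2|/(y+u)$, valid for $x,y\ge0$ and $u>0$, with $x=x_J$, $y=\gamma_sr^{d/2}$ and $u=u_r$. We find $\|\Fl_s(J)\|_p\le CR^{C\epsilon}u_r$. A union bound over $J$ with $p$ large completes the proof.
\end{proof}

\section{Invariance principles}
\subsection{Construction of the white noise}
The following deterministic lemma approximates multiplication by a function $b$ by a multiple of an isometry.

\begin{lemma}\label{l:haar}
Let $Q$ be a dyadic cube of side $L$, let $b\in L^2(Q)$ and let $\gamma\ge0$. Let $e(r)$ be the maximum of $|\|\ind_Jb\|-\gamma|J|^{1/2}|$ over dyadic $J\subset Q$ of side $r$. There is a linear isometry $T$, from the functions on $Q$ which are constant on cells into $L^2(Q)$, with the following properties. It depends measurably on $b$, and for every box $D\subset Q$ and dyadic $r_0\le L$,
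\[
\|\ind_Db-\gamma T\ind_D\|\le CL^{(d-1)/2}\Big(\gamma r_0^{1/2}+\sum_{r_0\le r\le L}r^{-(d-1)/2}e(r)\Big),
\]
the sum being over dyadic $r$.
\end{lemma}
\begin{proof}
Bisect $Q$ repeatedly, cycling through the coordinates, until cells are reached. We attach to each box $I$ of this binary tree a unit vector $u_I$, supported in $I$, with $\ind_Ib=\|\ind_Ib\|u_I$. For a cell, normalise $\ind_Ib$, or $\ind_I$ if the former vanishes. If $I$ has halves $I'$ and $I''$, choose $\theta\in[0,\pi/2]$ with
\[
\mathbf n:=(\|\ind_{I'}b\|,\|\ind_{I''}b\|)=\|\ind_Ib\|(\cos\theta,\sin\theta),
\]
taking $\theta=\pi/4$ if $\mathbf n=0$. Set
\[
u_I=\cos\theta\,u_{I'}+\sin\theta\,u_{I''},\qquad w_I=\sin\theta\,u_{I'}-\cos\theta\,u_{I''}.
\]
The vectors $u_Q$ and $(w_I)$ are orthonormal. Let $T$ send $|Q|^{-1/2}\ind_Q$ to $u_Q$, and send the Haar function $h_I=|I|^{-1/2}(\ind_{I'}-\ind_{I''})$ to $w_I$.

Put $\mathbf c=\gamma(|I|/2)^{1/2}(1,1)$. The point $|\mathbf c|(\cos\theta,\sin\theta)$ is nearest to $\mathbf n$ on the circle of radius $|\mathbf c|$, so it is within $2|\mathbf n-\mathbf c|$ of $\mathbf c$. By symmetry the same holds for $|\mathbf c|(\sin\theta,\cos\theta)$. Hence
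\[
|I|^{1/2}\|bh_I-\gamma w_I\|=\big|\mathbf n-|\mathbf c|(\sin\theta,\cos\theta)\big|\le3|\mathbf n-\mathbf c|\le Ce(r),
\]
where $2r$ is the longest side of $I$. Also $\|b-\gamma T\ind_Q\|=e(L)$.

Let $D_0$ be the union of the dyadic cubes of side $r_0$ in $D$, and expand $\ind_{D_0}$ in the Haar basis. The coefficient of $h_I$ is at most $|I|^{1/2}$ in absolute value. It vanishes unless $\partial D_0$ meets the interior of $I$, which forces $r\ge r_0$ and leaves $C(L/r)^{d-1}$ boxes in each generation. Within a generation the errors $bh_I-\gamma w_I$ have disjoint supports. This proves the bound for $D_0$.

Finally, $D\setminus D_0$ is covered by $C(L/r_0)^{d-1}$ dyadic cubes of side $r_0$. So
\[
\|\ind_{D\setminus D_0}b\|+\gamma\|T\ind_{D\setminus D_0}\|\le C(L/r_0)^{(d-1)/2}\big(\gamma r_0^{d/2}+e(r_0)\big).\qedhere
\]
\end{proof}

Tile $\R^d$ by the cells of $\Lambda_1$ and, for $R=2,4,8,\dots$, by the dyadic cubes of side $R/4$ filling $\Lambda_R\setminus\Lambda_{R/2}$. On each tile $Q$ put $b_s=G^Q_s$ and apply Lemma~\ref{l:haar}. The direct sum of the resulting maps is a predictable isometry $T_s$. Define
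\[
\sigma W(D)=\int_0^1\int\gamma_s\,(T_s\ind_D)(y)\,\xi(ds,dy).
\]
The martingales attached to cells $B$ and $B'$ have the deterministic bracket $|B\cap B'|\int_0^s\gamma_u^2\,du$. If $\sigma>0$, L\'evy's theorem and Proposition~\ref{p:qual} show that the $W(B)$ are independent $\mathcal N(0,|B|)$ variables. We extend them to a white noise using independent randomness. If $\sigma=0$ the integral vanishes, and any white noise will do.

Set
\[
\Delta_s(R)=\max_{D\in\B_R}\|G^D_s-\gamma_sT_s\ind_D\|,\qquad V_R=\int_0^1\Delta_s(R)^2\,ds .
\]
For $D\in\B_R$, the error $\oP(D)-\sigma W(D)$ is the final value of a continuous martingale with bracket at most $V_R$. By \eqref{e:trivial},
\begin{equation}\label{e:dom}
\Delta_s(R)^2\le C(S_s+\gamma_s^2)R^d,\qquad\gamma_s^2\le C\E[S_s].
\end{equation}

For dyadic $R\ge1$ let $\delta(R)=\|\ind_{\Lambda_R}(G_s^{\Lambda_R}-b_s)\|$. Splitting $\Lambda_R$ into $\Lambda_{R/2}$ and boundedly many tiles gives $\delta(R)\le\delta(R/2)+C\Theta_s(R,R)$, and similarly $\delta(1)\le C\Theta_s(1,1)$. For $D\in\B_R$ we have $\|G_s^D-\ind_Db_s\|\le\Theta_s(R,R)+\delta(R)$. On a tile in $\Lambda_R$ we have $e(r)\le\Theta_s(r,R)$. Lemma~\ref{l:haar} now gives, for any choice of dyadic $r_0=r_0(R)\le\max\{R/4,1/2\}$,
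\begin{equation}\label{e:master}
\Delta_s(2^j)\le C\sum_{R=1,2,4,\dots,2^j}R^{(d-1)/2}\Big(\gamma_sr_0^{1/2}+\sum_{r_0\le r\le R}r^{-(d-1)/2}\Theta_s(r,R)\Big).
\end{equation}
As $\Err_R$ is non-decreasing, it suffices to prove both theorems along $R=2^j$.

\subsection{Quantitative invariance principles}
\begin{proof}[Proof of Theorem~\ref{t:quant}]
Let $M^D$ be the error martingales and $m>p\ge2$. By BDG, for every stopping time $\tau\le1$,
\[
\E\sum_{D\in\B_R}|M^D_\tau|^m\le CR^{2d}\,\E\Big(\int_0^\tau\Delta_s(R)^2ds\Big)^{m/2}.
\]
Lenglart's domination inequality \cite[Proposition~IV.4.7]{ry}, with exponent $p/m$, gives $\|\Err_R\|_p\le CR^{2d/m}\|V_R\|_{p/2}^{1/2}$. Since $m$ is arbitrary, we need only estimate $V_R$.

Under (Pol), take $r_0$ comparable to $R^{1-\epsilon}$ in \eqref{e:master}, with $\epsilon$ small. Proposition~\ref{p:quant} gives $\|\Delta_s(R)\|_2\le Ct^{-C}R^{d/2-c}$. Use this for $t\ge R^{-a}$ with $a>0$ small, and use \eqref{e:dom} with Lemma~\ref{l:local} for $t<R^{-a}$. The result is $\E[V_R]\le CR^{d-c}$.

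Under (Rapid), take $r_0=1/2$. Then $\|\Delta_s(R)\|_p\le Ct^{-1/2}R^{(d-1)/2+\epsilon}$. Splitting the integral in the same way, now with $a$ large and $p>2$, gives
\[
\|V_R\|_{p/2}\le CR^{d-1+2\epsilon}\int_{R^{-a}}^1\frac{dt}t+CR^d\int_0^{R^{-a}}t^{-1+2\kappa}\,dt\le CR^{d-1+3\epsilon}.
\]
This proves the moment estimates. The almost sure ones follow from Markov's inequality and the Borel--Cantelli lemma along $R=2^j$, after an arbitrarily small change of exponent.
\end{proof}

\subsection{Qualitative invariance principle}
Fix $2<p<k$ and a power of two $m\ge2$. For $R=2^j\ge m$ and $D\in\B_R$, let $D^{(m)}$ be the smallest box containing $D$ with vertices in $(R/m)\Z^d$. For a function $H$ of boxes put
\[
\omega_j(H)=R^{-d/2}\max_{D\in\B_R}|H(D)-H(D^{(m)})| .
\]

\begin{lemma}\label{l:equi}
For $H=\oP$ and for $H=W$, with $C$ independent of $m$,
\[
\limsup_{j\to\infty}\|\omega_j(H)\|_p+\Big\|\limsup_{j\to\infty}\frac{\omega_j(H)}{\sqrt{\log j}}\Big\|_p\le Cm^{-1/4}.
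\]
\end{lemma}
\begin{proof}
\underline{A Gaussian estimate:} Let $\mu$ be a measure on $\B_R$ of total mass $|\mu|$, and write $[D]=\{E:E\subset D\}$. Let $H$ be a centred Gaussian process with
\[
\Var[H(D)-H(D')]\le\mu([D]\triangle[D']).
\]
Each $[D]$ is defined by $2d$ one-sided constraints on the endpoints of $E$. So $\B_R$ can be covered by $(C|\mu|/u^2)^{2d}$ balls of radius $u\le|\mu|^{1/2}$ in the canonical metric. Put $v=\max_D\mu([D^{(m)}]\setminus[D])$. By Dudley's entropy bound and Gaussian concentration, $\omega_j(H)$ has sub-Gaussian norm at most
\begin{equation}\label{e:dudley}
CR^{-d/2}\int_0^{\sqrt v}\sqrt{\log(C|\mu|/u^2)}\,du\le C\tau_j,\qquad\tau_j:=R^{-d/2}(v|\mu|)^{1/4}.
\end{equation}
A union bound then gives $\|\sup_{j\ge J}\omega_j(H)/\sqrt{\log j}\|_p\le C\sup_{j\ge J}\tau_j$. For $H=W$, let $\mu$ give each cell its volume. Then $\tau_j\le Cm^{-1/4}$, which proves this case.

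\underline{Reduction to the Gaussian case:} The Maurey--Pisier inequality \cite[Theorem~2.2]{pis} states that
\[
\E\,\Upsilon\big(U(X)-\E[U(X)]\big)\le\E\,\Upsilon\big(\tfrac\pi2U'(X)X'\big)
\]
for convex $\Upsilon$, a vector-valued $C^1$ map $U$ whose derivative has polynomial growth, and independent copies $X,X'$ of a centred Gaussian vector. Put $s_i=1-2^{-i}$. Apply the inequality, conditionally on $\F_{s_{i-1}}$, to the increment of $(\E[\Phi(D)|\F_s])_D$ between $s_{i-1}$ and $s_i$. By Lemma~\ref{l:russo},
\begin{equation}\label{e:pisier}
\|\mathcal N(\oP)\|_p\le\frac\pi2\sum_{i\ge1}2^{-i/2}\|\mathcal N(H_{s_i})\|_p,\qquad H_s(D):=\int\widetilde f\,d\nu^D_s,
\end{equation}
for any seminorm $\mathcal N$ involving finitely many boxes. By monotone convergence we may take $\mathcal N=\sup_{j\ge J}\omega_j/\sqrt{\log j}$ as well as $\mathcal N=\omega_J$. Given $\F_s$, the process $H_s$ is centred Gaussian. We split it into its boundary part $H_s^\partial$ and its interior part $H_s^\circ$.

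\underline{Boundary part:} Let $Y_R$ be the maximum of $\sum_BP_s(B)^2$ over the $O(R)$ layers of $\Lambda_R$ that are one cell thick. Then $\|Y_R\|_{p/2}\le CR^{d-1+2/p}\|P_s(B)\|_p^2$. By \eqref{e:schur}, each $H_s^\partial(D)$ has conditional variance at most $CY_R$. Hence
\[
\|\omega_j(H_s^\partial)\|_p\le C\sqrt j\,2^{-j(1/2-1/p)}\|P_s(B)\|_p,
\]
which is summable in $j$.

\underline{Interior part:} By \eqref{e:schur} and Lemma~\ref{l:boxes}, the Gaussian estimate applies conditionally to $H_s^\circ$ with
\[
\mu(\{E\})=C\sum_{B\subset E}P_s(B)\int_B|a_s(x,E)|\,dx .
\]
We have $v\le|\mu|\le C\sum_{B\subset\Lambda_R}P_s(B)^2$, so $\sup_j\tau_j\le CS_s^{1/2}$. If $E\in[D^{(m)}]\setminus[D]$ has diameter at most $L$, it lies within distance $L+\sqrt dR/m$ of $\partial D$. So \eqref{e:ergodic} gives, for every $L$,
\[
\limsup_{j\to\infty}R^{-d}v\le Cm^{-1}\E[P_s(B)^2]+C\E[P_s(B)P^L_s(B)].
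\]
Letting $L\to\infty$, we get $\limsup_j\tau_j\le Cm^{-1/4}\|P_s(B)\|_2$ almost surely.

Combine the two parts with Lemma~\ref{l:local}. For either choice of $\mathcal N$, the norm $\|\mathcal N(H_s)\|_p$ is at most $Ct^{-1/2+\kappa}$, and its upper limit as $J\to\infty$ is at most $Cm^{-1/4}t^{-1/2+\kappa}$. Since $\sum_i2^{-i\kappa}<\infty$, dominated convergence in \eqref{e:pisier} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:qual}]
In \eqref{e:master} take $r_0=R/m$ for all large $R$, with $m$ arbitrarily large. By Proposition~\ref{p:qual}, $\Delta_s(R)=o(R^{d/2})$ almost surely for each $s<1$. By Fubini's theorem, \eqref{e:dom} and Lemma~\ref{l:local}, $R^{-d}V_R\to0$ almost surely and in $L^{p/2}$. For $R=2^j$,
\[
R^{-d/2}\Err_R\le\omega_j(\oP)+\sigma\omega_j(W)+Z_j,\qquad Z_j:=R^{-d/2}\max_{D\in\B_R}|\oP(D^{(m)})-\sigma W(D^{(m)})| .
\]
The last maximum involves at most $(m+1)^{2d}$ boxes, so $\|Z_j\|_p\to0$ by BDG. The exponential inequality for continuous martingales gives, for each $\epsilon>0$,
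\[
\P\big(Z_j>2\epsilon\sqrt{\log j},\ V_R\le\epsilon^2R^d\big)\le2(m+1)^{2d}j^{-2}.
\]
So $Z_j=o(\sqrt{\log j})$ almost surely. Apply Lemma~\ref{l:equi} and let $m\to\infty$.
\end{proof}

\subsection{Consequences and optimality}
\begin{proof}[Proof of Corollaries~\ref{c:qual} and~\ref{c:quant}]
The moment bound is \eqref{e:moments}, and the convergence of moments follows from $\|\Err_n\|_p=o(n^{d/2})$.

The process $W(\Lambda_R)$ is a standard Brownian motion at time $R^d$. Its oscillation over $R\in[n,n+1]$ is almost surely $O(n^{(d-1)/2}\log n)$. The laws of the iterated logarithm of Khinchin and Chung therefore transfer to $\oP(\Lambda_n)$, by Theorems~\ref{t:qual} and~\ref{t:quant} respectively.

For any $u>0$, the Kolmogorov distance is at most $Cu+\P(\Err_n>un^{d/2})$. Apply Markov's inequality, with $u=n^{-2\eta/3}$ under (Pol) and $u=n^{-1/2+2\epsilon}$ under (Rapid).
\end{proof}

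\begin{proof}[Proof of Proposition~\ref{p:lower}]
The set $F=\Lambda_n\cap\{x_d=0\}$ cuts $\Lambda_n$ into two boxes $D_1$ and $D_2$. The difference $\Phi(D_1)+\Phi(D_2)-\Phi(\Lambda_n)$ is the Euler characteristic $\chi$ of $\{f\ge\ell\}\cap F$. Since $W$ is additive, $3\Err_n\ge|\overline\chi|$ in every coupling.

Apply Lemma~\ref{l:russo} to $f|_F$, with $t=1$ and $g=0$; its proof is valid in dimension $d-1$. By the Cameron--Martin formula,
\[
\mathrm{Cov}\Big[\chi,\int_Ff\Big]=\iint_{F\times F}K(x-y)\,dy\,\nu^F_{1,0}(dx).
\]
The boundary part of $\nu^F_{1,0}$ has mass $O(n^{d-2})$. Its interior density is constant, and is a positive multiple of $\E[\det(-\nabla_F^2f(0))\,|\,f(0)=\ell]$. Given $f(0)=\ell$, the matrix $-\nabla^2_Ff(0)$ is $\ell\,\mathrm{Id}$ plus a Gaussian matrix whose law does not depend on $\ell$. So this expectation is a monic polynomial in $\ell$ of degree $d-1$. Away from its roots, the covariance has absolute value at least $cn^{d-1}$ for large $n$. As $\Var[\int_Ff]\le Cn^{d-1}$, Cauchy--Schwarz gives $\Var[\chi]\ge cn^{d-1}$.
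\end{proof}

\end{document}
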